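\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\uU}{{}^{u}\mathsf{U}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\AUD}{\textsf{AUD}}
\newcommand{\Weight}{\mathsf{Weight}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\rt}{\varnothing}
\newcommand{\cro}[1]{\llbracket #1\rrbracket}
\newcommand{\bls}{{\tiny$\blacksquare$}\ }

\title{Almost upper-directed Markov chains on trees:\\ a short proof of the determinantal formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

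\begin{document}
\maketitle

\begin{abstract}
A Markov chain on a rooted tree is almost upper-directed when each step leads to the parent of the current node or into the subtree of that node. Fredes and Marckert proved that such a chain, if irreducible, has a positive invariant measure given by determinants attached to the branches of the tree, and that it is positive recurrent exactly when this measure is finite.

We give a short proof of this theorem. One linear identity, obtained by balancing the flux across each edge, yields the invariance and, after one row operation, the determinant. Finite and infinite trees are treated together, and local finiteness is not needed.
\end{abstract}

\section{Introduction}

Consider a Markov chain on a rooted tree which may jump from a node to any of its descendants, but which moves towards the root only one edge at a time. Fredes \& Marckert \cite{FM24} call such chains almost upper-directed (\AUD). These chains are not reversible in general, and on an infinite tree they may have many invariant measures. The main theorem of \cite{FM24} exhibits one of them by a determinantal formula.

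The proof in \cite{FM24}, the only one we know of for general trees, starts with a finite tree. The Markov chain tree theorem expands the invariant measure over the spanning trees of the transition graph. The edges common to all spanning trees with a given root are identified and contracted, and the remaining edges are summed with the matrix tree theorem. Infinite trees are then reached by truncation.

The aim of this note is to replace these steps by one identity, \eqref{eq:key} below, which depends on a node and on a set of its children. Taking all the children gives the invariance. Taking a single child gives the determinant.

\subsection{Content of the paper}

Section \ref{sec:line} recalls the cut equations on the line and discusses earlier work. Sections \ref{sec:form} and \ref{sec:facts} contain the notation and two textbook facts. The theorem is stated in Section \ref{sec:stat} and proved in Section \ref{sec:proof}. Section \ref{sec:more}, on which the proof does not depend, adds two complements and an example.

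\subsection{Warmup: cut equations on the line}\label{sec:line}

Let $\U$ be a transition matrix on $\N$ with $\U_{i,j}=0$ for $j<i-1$. Adding the equations $\rho=\rho\U$ over the states $0,\dots,n-1$ gives
\begin{equation}\label{eq:line}
\rho(n)\,\U_{n,n-1}=\sum_{i<n}\rho(i)\sum_{j\geq n}\U_{i,j}.
\end{equation}
This cut equation says that the same mass crosses the edge $\{n-1,n\}$ in both directions. On a general tree, both sides of an edge may be infinite, and an invariant measure need not satisfy the cut equations (Example \ref{ex:Z}). We shall therefore impose them, and deduce the invariance.

\paragraph{Related works.}
Balancing the flux across a cut is a classical idea, see Kelly \cite[Lemma 1.4]{Kelly}. Recursions such as \eqref{eq:line} are standard in queueing theory (see Ramaswami \cite{Ram} for a block version), and Hansen, Wiuf \& Xu \cite{HWX} use them to describe stationary measures on $\N$. On finite trees, the \AUD{} structure appears in Collins \cite{Collins} under the name ``skip-free''. On $\N$, the determinantal formula is due to Fredes \& Marckert \cite[Theorem 2.1]{FM23}, who verify it by expanding almost triangular determinants.

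Our starting point \eqref{eq:cut} is also known: it is the leaf addition formula of \cite[Theorem 3.4]{FM24}. It is derived there from a sequence of projected chains, and its agreement with the determinant is deduced from the main theorem. What is new here is the direct passage from this recursion to the theorem. The leaf addition formula is thus proved at the same time.

\subsection{Trees and \AUD{} matrices}\label{sec:form}

Let $T$ be a finite or countable tree with root $\rt$; a node may have infinitely many children. We write $a\preceq u$ when $a$ lies on the path $\cro{\rt,u}$ from $\rt$ to $u$, and $a\prec u$ when moreover $a\neq u$. As in \cite{FM24}, $p(u)$ is the parent of $u$, $c_T(u)$ is its set of children, and $T_u=\{v: u\preceq v\}$. For $b\prec u$, the child of $b$ lying on $\cro{\rt,u}$ is $\s(b,u)$.

\begin{defi}
A transition matrix $\U$ on $T$ is \AUD{} if $\U_{a,b}>0$ only when $b\in T_a$ or $b=p(a)$.
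\end{defi}

\paragraph{Conventions.}
A step is a pair $a\to b$ with $\U_{a,b}>0$. We set $\U_{a,B}=\sum_{b\in B}\U_{a,b}$ and $q_u=\U_{u,p(u)}$, with $q_\rt=0$, so that $q_u+\U_{u,T_u}=1$ for every $u$. Empty products and empty determinants equal $1$.

\begin{lem}\label{lem:steps}
Let $\U$ be \AUD{} and $u\neq\rt$. A step can leave $T_u$ only by $u\to p(u)$, and can enter $T_u$ only from a node $a\prec u$. Hence, if $\U$ is irreducible, then $q_u>0$, and $\U_{a,T_u}>0$ for some $a\prec u$.
\end{lem}

\begin{proof}
A step to the parent never enters $T_u$, and leaves it only from $u$. A step $a\to b\in T_a$ never leaves $T_u$. If it enters $T_u$, then $a$ and $u$ both lie on $\cro{\rt,b}$ and $a\notin T_u$, so $a\prec u$. An irreducible chain must be able to leave $T_u$ and to enter it.
\end{proof}

\subsection{Two classical facts}\label{sec:facts}

\begin{itemize}
\item[(F1)] An irreducible transition matrix on a countable set is positive recurrent if and only if it has an invariant probability measure \cite[Theorem 1.7.7]{Norris}.
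\item[(F2)] Let $V$ be finite, $r\in V$, and let $(w_{a,b})_{a\neq r,\,b\in V}$ be edge weights with $\sum_b w_{a,b}=1$ for each $a$. Let $\Weight(V,w,r)$ be the sum, over the spanning trees of $V$ oriented towards $r$, of the product of their edge weights. Then $\Weight(V,w,r)=\det((\Id-w)^{(r)})$, where the superscript means that only the rows and columns other than $r$ are kept. This is the matrix tree theorem, see \cite{Zeil}.
\end{itemize}
Fact (F2) serves only to write the formula of the theorem in its two forms. Section \ref{sec:span} shows how to avoid even this use.

\section{\AUD{} transition matrices: invariant measure and positive recurrence}

\subsection{The determinantal formula}\label{sec:stat}

For $u\in T$, define weights on the branch $\cro{\rt,u}$ by
\begin{equation}\label{eq:uU}
\uU_{a,b}=\U_{a,\,T_b\setminus T_{\s(b,u)}},\qquad \uU_{a,u}=\U_{a,T_u},\qquad\text{for } a,b\prec u.
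\end{equation}

\begin{theo}[{Fredes \& Marckert \cite[Theorem 2.1]{FM24}}]\label{theo:main}
Let $\U$ be an irreducible \AUD{} transition matrix on a finite or infinite tree $T$. Fix $\pi(\rt)>0$ and set, for $u\in T$,
\begin{equation}\label{eq:pi}
\pi(u)=\pi(\rt)\,\frac{\Weight(\cro{\rt,u},\uU,u)}{\prod_{\rt\prec v\preceq u}\U_{v,p(v)}}
=\pi(\rt)\,\frac{\det\big((\Id-\uU)^{(u)}\big)}{\prod_{\rt\prec v\preceq u}\U_{v,p(v)}}.
\end{equation}
\begin{itemize}
\item[$(i)$] All the $\pi(u)$ are positive, and $\pi\U=\pi$.
\item[$(ii)$] $\U$ is positive recurrent if and only if $\sum_{u\in T}\pi(u)<+\infty$.
\end{itemize}
\end{theo}

\noindent\bls The sets $T_b\setminus T_{\s(b,u)}$ for $b\prec u$, together with $T_u$, partition $T$. So the rows of $\uU$ sum to $1$, and the two numerators in \eqref{eq:pi} agree by (F2).

\noindent\bls In \cite{FM24}, an indicator sets $\uU_{a,b}$ to $0$ when $b\prec p(a)$. This is automatic in \eqref{eq:uU}, since every step from $a$ then ends in $T_{\s(b,u)}$.

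\subsection{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Define $\rho$ by $\rho(\rt)=1$ and the cut equations
\begin{equation}\label{eq:cut}
\rho(u)\,q_u=\sum_{a\prec u}\rho(a)\,\U_{a,T_u},\qquad u\in T
\end{equation}
(at the root, this reads $0=0$). By Lemma \ref{lem:steps} and induction on the height, $\rho$ is well defined and positive.

Take a node $b$ and any set $C$ of children of $b$. Adding $\rho(b)\U_{b,T_b}$ to both sides of \eqref{eq:cut} at $u=b$ gives $\rho(b)=\sum_{a\preceq b}\rho(a)\U_{a,T_b}$. In this sum, the steps ending in $T_c$ contribute $\rho(c)q_c$ for each $c\in C$, by \eqref{eq:cut} at $u=c$. Therefore
\begin{equation}\label{eq:key}
\rho(b)=\sum_{a\preceq b}\rho(a)\,\U_{a,\;T_b\setminus\bigcup_{c\in C}T_c}+\sum_{c\in C}\rho(c)\,\U_{c,b}.
\end{equation}

\noindent\bls\underline{All the children: invariance.}
For $C=c_T(b)$, the set $T_b\setminus\bigcup_{c\in C}T_c$ is $\{b\}$. Every step to $b$ starts from a node $a\preceq b$ or from a child of $b$, so \eqref{eq:key} says that $\rho(b)=(\rho\U)(b)$.

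\medskip
\noindent\bls\underline{One child: the determinant.}
Write $A_u=(\Id-\uU)^{(u)}$. For $b\prec u$, take $C=\{c\}$ with $c=\s(b,u)$. Then \eqref{eq:key} becomes
\[
\rho(b)-\sum_{a\preceq b}\rho(a)\,\uU_{a,b}=\rho(c)\,q_c.
\]
The rows of $A_u$ missing from this sum are the nodes $a$ with $c\preceq a\prec u$. There are none if $b=p(u)$. Otherwise $c$ is one of them, and they satisfy $\uU_{a,b}=q_c\mathbf{1}_{a=c}$ by Lemma \ref{lem:steps}. Hence, for $u\neq\rt$,
\[
\big(\rho(a)\big)_{a\prec u}\;A_u=\big(0,\dots,0,\ \rho(u)\,q_u\big),
\]
the last coordinate being that of $p(u)$. Replace the last row of $A_u$ by this combination of its rows, which multiplies the determinant by $\rho(p(u))$, and expand along the new row. Deleting the last row and column of $A_u$ leaves $A_{p(u)}$, by \eqref{eq:uU}, so
\[
\rho(p(u))\,\det A_u=\rho(u)\,q_u\,\det A_{p(u)}.
\]
Thus $\det A_u/\rho(u)$ equals $1$ at the root, and is multiplied by $q_u$ from $p(u)$ to $u$. It follows that $\det A_u=\rho(u)\prod_{\rt\prec v\preceq u}q_v$, that is, $\pi=\pi(\rt)\rho$. This proves $(i)$.

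\medskip
\noindent\bls\underline{Positive recurrence.}
If $\pi$ is summable, then $\U$ is positive recurrent by $(i)$ and (F1). Conversely, if $\U$ is positive recurrent, (F1) provides an invariant probability measure $\mu$. By Lemma \ref{lem:steps},
\[
\mu(T_u)=\sum_{a\in T}\mu(a)\,\U_{a,T_u}=\mu(T_u)-\mu(u)\,q_u+\sum_{a\prec u}\mu(a)\,\U_{a,T_u}.
\]
So $\mu$ solves \eqref{eq:cut}, and $\mu=\mu(\rt)\rho$. Since $\mu$ has mass $1$, the measures $\rho$ and $\pi$ are summable.
\end{proof}

\section{\AUD{} transition matrices: two complements}\label{sec:more}

\subsection{The spanning tree form without the matrix tree theorem}\label{sec:span}

Set $W(u)=\Weight(\cro{\rt,u},\uU,u)$, so that $W(\rt)=1$.

\begin{pro}\label{pro:W}
For $u\neq\rt$, we have $W(u)=\sum_{a\prec u}W(a)\,\U_{a,T_u}\prod_{a\prec v\prec u}q_v$.
\end{pro}

After division by $\prod_{\rt\prec v\prec u}q_v$, this says that $W(u)/\prod_{\rt\prec v\preceq u}q_v$ solves \eqref{eq:cut}, and hence equals $\rho(u)$. Both forms of \eqref{eq:pi} are therefore obtained without (F2).

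\begin{proof}
Label the nodes of $\cro{\rt,u}$ by their heights $0,\dots,n$. A spanning tree oriented towards $n$ is a map $f:\{0,\dots,n-1\}\to\{0,\dots,n\}$ whose iterates lead every point to $n$. Its weight vanishes unless $f(i)\geq i-1$ for all $i$, which we assume. Let $k$ be the largest point with $f(k)=n$. For $i=n-1,\dots,k+1$ in turn, we must have $f(i)=i-1$, since a value in $\{i,\dots,n-1\}$ would close a cycle. The edges out of $k,\dots,n-1$ thus have weight $\U_{k,T_n}\prod_{k<i<n}q_i$, and lead all these points to $n$.

The only remaining condition is that $(\min(f(i),k))_{i<k}$ be a spanning tree of $\{0,\dots,k\}$ oriented towards $k$. For $i,j<k$, we have ${}^{n}\U_{i,j}={}^{k}\U_{i,j}$ and $\sum_{\ell\geq k}{}^{n}\U_{i,\ell}={}^{k}\U_{i,k}$. So the admissible choices of $f(0),\dots,f(k-1)$ have total weight $W(k)$. Summing over $k$ gives the result.
\end{proof}

\subsection{On the other invariant measures}

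Assume here that $T$ is locally finite. For any measure $\mu$ on $T$ with finite coordinates, the net flux into $T_u$ is
\[
\phi_\mu(u)=\sum_{a\prec u}\mu(a)\,\U_{a,T_u}-\mu(u)\,q_u.
\]
The computation leading to \eqref{eq:key}, with $C=c_T(b)$, now gives
\[
(\mu\U)(b)-\mu(b)=\phi_\mu(b)-\sum_{c\in c_T(b)}\phi_\mu(c).
\]
So $\mu$ is invariant exactly when its flux is conserved at every node. Up to a factor, $\pi$ is the only invariant measure whose flux vanishes everywhere.

\begin{exa}[The biased walk on $\Z$]\label{ex:Z}
As in \cite[Example 6.5]{FM24}, root $\Z$ at $0$ and take $\U_{i,i+1}=2/3$, $\U_{i,i-1}=1/3$. Then \eqref{eq:cut} gives $\rho(i)=2^i$ for all $i\in\Z$. The constant measure $1$ is invariant too, but it does not solve \eqref{eq:cut}: its flux is $1/3$ at every $i>0$ and $-1/3$ at every $i<0$.
\end{exa}

\tableofcontents
\end{document}
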